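# Boundary regularity of optimal transport without smallness: a sharp Hölder threshold and partial regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miura and Otto proved that an optimal transport map between $C^{1,\alpha}$ domains is $C^{1,\alpha}$ up to the boundary if the boundaries are almost flat and tangent, the local transport cost is small, and a topological condition holds. We remove the smallness of the cost and the tangency: the topological condition at three scales suffices. The linear estimate persists, also for Hölder densities and general costs. We deduce that a transport map between arbitrary $C^{1,\alpha}$ domains which is bi-Hölder with exponent greater than $1/(1+\alpha)$ is a $C^{1,\alpha}$ diffeomorphism, and that this exponent is sharp. We also prove boundary partial regularity results for transport homeomorphisms, and show that almost-everywhere boundary regularity fails even for smooth domains.

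## 1. Introduction

Let $d\ge2$ and $\alpha\in(0,1)$. Let $\Omega_0,\Omega_1\subset\mathbb R^d$ be bounded open sets with $C^{1,\alpha}$ boundary, carrying positive densities $f_i\in C^\alpha(\overline{\Omega_i})$ of equal mass. Let $\pi$ be an optimal plan for a continuous cost $-b(x,y)$. The quadratic cost corresponds to $b=x\cdot y$. Where $b$ is $C^2$ we write $M=D^2_{xy}b$.

The compact set $\Gamma=\operatorname{supp}\pi$ projects onto $\overline{\Omega_0}$ and $\overline{\Omega_1}$. By Kantorovich duality there are continuous functions $u,v$ with
$$u(x)+v(y)\ge b(x,y)\ \text{ on }\overline{\Omega_0}\times\overline{\Omega_1},\qquad\text{with equality on }\Gamma .$$
We write $T$ and $T^{-1}$ for the a priori multivalued maps defined by $\Gamma$.

We call the data **$\delta$-flat in $B_R$** if, for $i=0,1$:

* $\Omega_i\cap B_R=\{g_i>0\}$, where $g_i\in C^{1,\alpha}(B_R)$, $g_i(0)\ge0$, $|\nabla g_i(0)|=1$ and $R^\alpha[\nabla g_i]_\alpha\le\delta$;
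* $R^\alpha[f_i]_{\alpha,\overline{\Omega_i}\cap B_R}\le\delta f_i(0)$;
* $b\in C^2(B_R\times B_R)$, $M(0,0)=I$ and $R^\alpha[M]_{\alpha,B_R\times B_R}\le\delta$.

No relation between the two normals is required. We normalize the mass so that $f_0(0)=1$.

### Known results

Chen and Figalli [CF] proved boundary $\varepsilon$-regularity for $C^2$ domains and nearly quadratic costs, with a non-sharp exponent; see also Jhaveri [J].

Miura and Otto [MO, Theorem 1.1] obtained the sharp exponent and a linear estimate, for the quadratic cost and constant densities. Besides flatness, they assume that the boundaries are tangent at $0$, that $R^{-d-2}\int_{B_R}|T-x|^2$ is small, and that the *topological condition* $T^{\pm1}(B_{R/2})\subset B_R$ holds. The last cannot be dropped [MO, Remark 3.3]. Cheng, Koch and Xiao [CKX] extended this theorem to Hölder densities, keeping all three assumptions; see also [GN, Lemma 3.4]. For general costs the linear estimate is known in the interior [OPR].

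The boundary results known to me that require no closeness to a given regular map assume convexity [C, CLW1, CT], closeness to convex domains [CLW2], or the Ma–Trudinger–Wang condition with $c$-convexity [HW]. In particular, Collins and Tong [CT] treat convex $C^{1,\alpha}$ domains.

Interior partial regularity is known [DF, GO]. For smooth data and the quadratic cost, the interior singular set has dimension at most $d-1$ [CLLLW]. Boundary partial regularity is raised as an open problem in [CF] and [MO].

### New results

**Theorem 1.** *Fix $0<r_0<r_1<\dots<r_6<1$. There are $\delta_*,C>0$, depending only on $d$, $\alpha$ and these radii, with the following property. Suppose the data are $\delta$-flat in $B_1$ with $\delta\le\delta_*$, and*
$$T(B_{r_1})\subset B_{r_2},\qquad T^{-1}(B_{r_3})\subset B_{r_4},\qquad T(B_{r_5})\subset B_{r_6}.\tag{1.1}$$
*Then on $\overline{\Omega_0}\cap B_{r_0}$ the map $T$ is single-valued and $C^{1,\alpha}$, with $|(\nabla T)^{-1}|\le C$ and*
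$$\|T-\mathrm{id}\|_{C^{1,\alpha}(\overline{\Omega_0}\cap B_{r_0})}\le C(\mathcal E^{1/2}+\delta),\qquad \mathcal E=\int_{\{|x|<r_1\}}|x-y|^2\,d\pi .$$

The cost $\mathcal E$ need not be small, and neither tangency nor obliqueness is assumed. For $r_j=2^{j-7}$, (1.1) follows from the topological condition at the scales $1/32$, $1/8$ and $1/2$.

Theorem 1 contains [MO, Theorem 1.1]. Under the hypotheses of that theorem, $T^{\pm1}$ is uniformly close to the identity in $B_{R/2}$ by [MO, Proposition 2.2]. So (1.1) holds after rescaling $B_{R/2}$ to $B_1$.

The next two theorems use only the following qualitative form of the topological condition.

**(H)** $W_i\subset\overline{\Omega_i}$ are relatively open, $T(W_0)=W_1$, $T^{-1}(W_1)=W_0$, and $T:W_0\to W_1$ is a homeomorphism. Near its graph, $b$ is $C^2$ and $M$ is $C^\alpha$ and invertible.

A point of $W_0$ is **regular** if $T$ is a $C^{1,\alpha}$ diffeomorphism on a relative neighborhood of it.

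**Theorem 2.** *Assume (H), and let $x_0\in W_0$, $y_0=Tx_0$. Let $\omega(\rho)$ be the least $R\ge\rho$ such that $T(B_\rho(x_0))\subset\overline B_R(y_0)$ and $T^{-1}(B_\rho(y_0))\subset\overline B_R(x_0)$. The following are equivalent:*

1. *$x_0$ is regular;*
2. *$\liminf_{\rho\to0}\omega(\rho)^{1+\alpha}/\rho=0$;*
3. *$\limsup_{r\to0}r^{-d}\,\pi(B_r(x_0)\times B_r(y_0))>0$.*

*In particular, if $T$ and $T^{-1}$ are $C^\beta$ with $\beta>1/(1+\alpha)$, then every point of $W_0$ is regular.*

By invariance of domain, $T$ maps $W_0\cap\partial\Omega_0$ onto $W_1\cap\partial\Omega_1$. Let $\Sigma$ be the relatively closed set of non-regular points of $W_0\cap\partial\Omega_0$. With $n_i$ the inner normals, the relatively open set of **oblique** points is
$$O=\{x\in W_0\cap\partial\Omega_0:\ n_1(Tx)\cdot M(x,Tx)^{-1}n_0(x)\ne0\}.$$
For the quadratic cost, obliqueness is automatic where both boundaries are almost flat and tangent, as in [MO].

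**Theorem 3.** *Assume (H).*

*(a) We have $\Sigma\cap O=\Sigma_0\cup\Sigma_1$ with $\mathcal H^{d-1}(\Sigma_0)=\mathcal H^{d-1}(T\Sigma_1)=0$. Hence $\mathcal H^{d-1}(\Sigma\cap O)=0$ if and only if $T^{-1}$ maps $\mathcal H^{d-1}$-null subsets of $T(O)$ to null sets.*

*(b) If $d=2$, the regular points are open and dense in $O$.*

*(c) If $d=2$, the cost is quadratic and $\partial\Omega_0$ is $C^2$, then $\Sigma$ is nowhere dense in $W_0\cap\partial\Omega_0$.*

Some hypothesis like (H) is needed, since the optimal map from an annulus to a ball collapses the inner sphere to a point. The following examples show that the conclusions are sharp.

**Theorem 4.** *Let $d\ge2$, $b=x\cdot y$ and $f_i\equiv1$. For each of the following properties there are domains which have it, and for which $T:\overline{\Omega_0}\to\overline{\Omega_1}$ is a homeomorphism with $O=\partial\Omega_0$.*

*(a) Both domains are $C^\infty$, and $\Sigma$ is a smoothly embedded copy of $K\times\overline{B^{d-2}}$, where $K\subset(-1,1)$ is any prescribed compact nowhere dense set. In particular $\mathcal H^{d-1}(\Sigma)>0$ is possible.*

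*(b) $\Omega_0$ is $C^{1,\alpha}$, $\Omega_1$ is $C^\infty$, and $T,T^{-1}\in C^{1/(1+\alpha)}$, but $T$ is not Lipschitz.*

I do not know whether Theorem 3(b) and (c) hold for $d\ge3$.

### Conventions

Subtracting functions of one variable from $b$, we always assume $b(x,0)=b(0,y)=0$. A **rescaling** centered at $(x_0,y_0)\in\Gamma$ is a change of variables
$$x=x_0+L\hat x,\qquad y=y_0+L^*\hat y,\qquad L^*:=hM_0^{-1}L^{-T},\qquad \hat b=b/h.\tag{1.2}$$
Here $h>0$, $L$ is invertible and $M_0=M(x_0,y_0)$. It preserves optimality, and $\hat M=L^TMM_0^{-1}L^{-T}$.

We pass to subsequences freely. If the data are $\delta_k$-flat in $B_R$ with $\delta_k\to0$, then in $B_R$ the domains converge to sets $H_i$. Each $H_i$ is an open half-space or $\mathbb R^d$, and $0\in\overline{H_i}$. We write $\Gamma_\infty$ for the Kuratowski limit of the supports and $\pi_\infty$ for the weak-$*$ limit of the plans. Since $b_k\to x\cdot y$, the set $\Gamma_\infty$ is cyclically monotone in $B_R\times B_R$.

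The only Monge–Ampère regularity theorem we use is the classical one: *a strictly convex Alexandrov solution of $\det D^2u=\mathrm{const}>0$ in an open set is $C^\infty$* (see [F]).

## 2. Small displacements

We follow the linearization and Campanato scheme of [GO, MO]. The construction of competitors is replaced by a Caccioppoli inequality for the potential. This handles general costs and needs no tangency.

An affine map $\ell(x)=Ax+a$ is called symmetric if $A$ is symmetric. Put
$$e(\ell,r)^2=r^{-d-2}\int_{\{|x|<r\}}|y-\ell(x)|^2\,d\pi ,$$
and consider the condition
$$|x-y|\le r/10\quad\text{for all }(x,y)\in\Gamma\text{ with }\min(|x|,|y|)<r.\tag{$C_r$}$$

**Lemma 2.1.** *Let $\gamma=(1+\alpha)/2$. There are $\theta\in(0,\frac1{100})$ and $\varepsilon_*,K>0$, depending only on $d,\alpha$, with the following property. Suppose the data are $\delta$-flat in $B_2$, $(0,0)\in\Gamma$, and $(C_1)$ holds. Let $\ell=Ax+a$ be symmetric, with $|A-I|,|a|\le\frac1{100}$ and $e(\ell,1)+\delta\le\varepsilon_*$.*

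*Then $(C_\theta)$ holds, and there is a symmetric $\ell'=A'x+a'$ with*
$$|A'-A|+|a'-a|\le Ke(\ell,1),\qquad |a'|\le\tfrac\theta{100},\qquad e(\ell',\theta)\le\theta^\gamma e(\ell,1)+K\delta .$$

*Proof.* The number $\theta$ is fixed in Step 4. Suppose the statement fails with $\varepsilon_*=1/k$ and $K=k$ for every $k$. Put $\varepsilon_k=e(\ell_k,1)$. We may assume $\ell_k\to\ell=Ax+a$. After rotations, $\nabla g_{0,k}(0)=e_1$. Let $t_k=-g_{0,k}(0)\to t\in[-\infty,0]$, and write $H=H_0=\{x_1>t\}$.

For a pair $(x,y)$ write
$$z=\ell_k^{-1}(y),\qquad w=z-x .$$
Let $\mu_k$ and $\nu_k$ be the distributions of $x$ and $z$ under $\pi_k$. By $(C_1)$, pairs in $\Gamma_k$ with $|z|<3/4$ have $|x|<1$. All integrals against $\pi_k$ below are over $\{|x|<1\}$, so $\int|w|^2d\pi_k=O(\varepsilon_k^2)$.

**Step 1: uniform convergence.** Since $\varepsilon_k\to0$, we have $\nu_k-\mu_k\rightharpoonup0$ in $B_{3/4}$. Thus $H'=\ell^{-1}(H_1)$ coincides with $H$ in $B_{3/4}$, and the limiting densities agree. Also $(\xi,\ell(\xi))\in\Gamma_\infty$ for all $\xi\in\overline H\cap B_1$.

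For $x\in B_2$ define the Lipschitz function
$$\bar u_k(x)=\max\{b_k(x,y)-v_k(y):\ y\in\overline{\Omega_{1,k}}\cap\overline B_{3/2}\}.$$
Let $G_k$ be the set of pairs $(x,y)$ realizing this maximum. It contains all pairs of $\Gamma_k$ with $|x|<1$, and its Kuratowski limit is monotone.

Let $(x,\ell(z))$ belong to that limit, with $x\in\overline H\cap B_{3/4}$. Both $x$ and $z$ lie in $\overline{H'}$. Hence $\xi=x+s(z-x)\in\overline H\cap B_{3/4}$ for small $s>0$. Monotonicity gives
$$0\le(x-\xi)\cdot A(z-\xi)=-s(1-s)\,(z-x)\cdot A(z-x),$$
so $z=x$. Therefore, for any $\eta_k\to0$,
$$\sup\{|w|:\ (x,y)\in G_k,\ |x|\le\tfrac23,\ \operatorname{dist}(x,H)\le\eta_k\}\to0.\tag{2.1}$$

Since $(0,0)\in\Gamma_k$, it follows that $a=0$. Also (2.1), $(C_1)$ and $|A-I|\le\frac1{100}$ give $(C_\theta)$ for large $k$. So the choice $\ell'=\ell_k$ can fail only in the last inequality of the lemma. This forces $k\delta_k<\theta^{-1-d/2}\varepsilon_k$. Thus $\varepsilon_k>0$ and $\delta_k=o(\varepsilon_k)$.

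Steps 2 and 3 apply to *any* symmetric $\ell_k\to\ell$ with $e(\ell_k,1)=O(\varepsilon_k)$.

**Step 2: the linearized problem.** If $t\ge-1/4$, put $B=B_{1/2}$. Otherwise put $B=B_{1/5}$, and omit all boundary terms, strips and translations below.

In $B$, compare $\mu_k$ and $\nu_k$ with the model densities
$$1_{\{x_1>t_k\}}\quad\text{and}\quad(1+c_k)1_{\{x_1>t_k-p_k(x')\}}$$
given by flatness. Here $p_k$ is affine, and $m_k=|c_k|+\|p_k\|\to0$ by Step 1. Each density differs from its model by $O(\delta_k)$, except in a strip of width $O(\delta_k)$, where it is bounded. Hence, for $\zeta\in C_c^\infty(B)$,
$$\int\nabla\zeta(x)\cdot w\,d\pi_k+O(\varepsilon_k^2)=\int\zeta\,d(\nu_k-\mu_k)=c_k\int_H\zeta+\int_{\partial H}p_k\zeta+o(m_k+\varepsilon_k).\tag{2.2}$$

The left side is $O(\varepsilon_k)$. If $m_k/\varepsilon_k$ were unbounded, division by $m_k$ would give $(c,p)\ne0$ with $c\int_H\zeta+\int_{\partial H}p\zeta=0$ for all $\zeta$, which is impossible. So we may assume $(c_k,p_k)/\varepsilon_k\to(c,p)$. For some $N\ge1$, both measures vanish in $B\cap\{x_1<t_k-N\varepsilon_k\}$, and
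$$|\nu_k-\mu_k|\le N\varepsilon_k+N\,1_{\{|x_1-t_k|\le N\varepsilon_k\}}\quad\text{in }B.\tag{2.3}$$

Let $\phi_k=\bar u_k-Q_k$, where $\nabla Q_k=\ell_k$, and let $\psi_k=\phi_k/\varepsilon_k$. We have $|\nabla_xb_k-y|\le C\delta_k$. So for $(x,y)\in G_k$ and $\xi\in B_2$,
$$\phi_k(\xi)-\phi_k(x)\ge A_kw\cdot(\xi-x)-\tfrac12A_k(\xi-x)\cdot(\xi-x)-C\delta_k|\xi-x|.\tag{2.4}$$
In particular $\nabla\phi_k(x)=A_kw+O(\delta_k)$ at points of differentiability.

The density of $\mu_k$ is $1+O(\delta_k)$ on $B_1\cap\{x_1>t_k+N\varepsilon_k\}$. So, for a suitable additive constant in $Q_k$, the translates
$$\tilde\psi_k(x)=\psi_k\big(x+(t_k-t+N\varepsilon_k)e_1\big)$$
converge weakly in $H^1(H\cap B)$ and strongly in $L^2$ to some $\psi$. Moreover $\|\nabla\psi\|_{L^2}\le\limsup e(\ell_k,1)/\varepsilon_k$.

By Cauchy–Schwarz, the strip in (2.3) contributes $O(\varepsilon_k^{3/2})$ to $\int|w|\,d\pi_k$. Therefore
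$$\varepsilon_k^{-1}\int F(x)\cdot w\,d\pi_k\to\int_HF\cdot A^{-1}\nabla\psi\qquad\text{for }F\in C_c(B;\mathbb R^d).\tag{2.5}$$
Now (2.2) gives
$$\int_HA^{-1}\nabla\psi\cdot\nabla\zeta=\lim_k\varepsilon_k^{-1}\int\zeta\,d(\nu_k-\mu_k)=c\int_H\zeta+\int_{\partial H}p\zeta .\tag{2.6}$$
This is a constant-coefficient Neumann problem with polynomial data. Testing it gives $|c|+\|p\|\le C(d)\|\nabla\psi\|_{L^2}$. By linear theory, $\psi$ is smooth in $\overline H\cap B$ and
$$\|\nabla\psi\|_{C^2(\overline H\cap B_{1/10})}\le C(d)\|\nabla\psi\|_{L^2(H\cap B)}.\tag{2.7}$$

Extend $\psi$ smoothly across $\partial H$. We claim that
$$\int_{B_{1/20}}|\psi_k-\psi|^2d\mu_k+\varepsilon_k^{-1}\int_{B_{1/20}}|\psi_k-\psi|\,d|\nu_k-\mu_k|\to0.\tag{2.8}$$
By (2.1), the Lipschitz constant of $\phi_k$ on $B\cap\{x_1\ge t_k-N\varepsilon_k\}$ tends to $0$. So in (2.8) we may replace $\psi_k(x)$ by $\psi_k(x+2N\varepsilon_ke_1)$, with a uniform error $o(1)$. The latter is the value of $\tilde\psi_k$ at $x+(t-t_k+N\varepsilon_k)e_1$, which is a point of $\overline H$ and an $o(1)$ translate of $x$.

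The trace inequality $\|g\|^2_{L^2(\text{slice})}\le C\|g\|_{L^2}\|g\|_{H^1}$ shows that $\tilde\psi_k\to\psi$ in $L^2(\{x_1=s\}\cap B_{1/10})$, uniformly in $s\ge t$. Together with (2.3), this proves (2.8).

**Step 3: the Caccioppoli inequality.** Take $\eta\in C_c^\infty(B_{2\theta})$ with $0\le\eta\le1$ and $\eta=1$ on $B_\theta$. Then
$$\int\eta(z)\big(\psi_k(z)-\psi_k(x)\big)d\pi_k=\int\eta\psi_k\,d(\nu_k-\mu_k)-\int\psi_k(x)\big(\eta(z)-\eta(x)\big)d\pi_k .$$
By $(C_1)$ and (2.1), only pairs with $|x|<1/20$ contribute for large $k$. Divide by $\varepsilon_k$.

On the right we may replace $\psi_k$ by $\psi$, using (2.8), the bound $|\eta(z)-\eta(x)|\le C|w|$, and Cauchy–Schwarz. By (2.6), Taylor's formula and (2.5), the right side then tends to
$$\int_HA^{-1}\nabla\psi\cdot\big(\nabla(\eta\psi)-\psi\nabla\eta\big)=\int_H\eta\,A^{-1}\nabla\psi\cdot\nabla\psi .$$

On the left, (2.4) with $\xi=z$ gives
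$$\phi_k(z)-\phi_k(x)\ge\tfrac12A_kw\cdot w-C\delta_k|w|.$$
Moreover $\eta(z)\to1$ uniformly on pairs with $|x|<\theta$. Since $y-\ell_k(x)=A_kw$, we conclude that
$$\limsup_k\ \varepsilon_k^{-2}\int_{\{|x|<\theta\}}|y-\ell_k(x)|^2d\pi_k\le3\int_{H\cap B_{2\theta}}|\nabla\psi|^2.\tag{2.9}$$

**Step 4: conclusion.** Let $\psi$ be the limit for the original sequence, so that $\|\nabla\psi\|_{L^2}\le1$. Put $P(x)=\nabla\psi(0)+D^2\psi(0)x$ and $\ell_k'=\ell_k+\varepsilon_kP$.

Apply Steps 2 and 3 to $\ell_k'$. The new limit has gradient $\nabla\psi-P$, which is bounded by $C(d)|x|^2$ by (2.7). So (2.9) gives
$$\limsup_k e(\ell_k',\theta)/\varepsilon_k\le C_1(d)\,\theta .$$
Fix $\theta$ with $C_1\theta<\theta^\gamma$. Then $\ell_k'$ satisfies the conclusion for large $k$, a contradiction. ∎

**Proposition 2.2.** *Let $0<s<r<1$. There are $\varepsilon,C>0$, depending on $d,\alpha,s,r$, with the following property. Suppose the data are $\delta$-flat in $B_1$ with $\delta\le\varepsilon$, and $|x-y|\le\varepsilon$ for all $(x,y)\in\Gamma$ with $\min(|x|,|y|)<r$. Then $T$ is single-valued on $\overline{\Omega_0}\cap B_s$, and*
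$$\|T-\mathrm{id}\|_{C^{1,\alpha}(\overline{\Omega_0}\cap B_s)}\le C\kappa,\qquad\kappa:=e(\mathrm{id},r)+\delta .$$

*Proof.* Note that $\kappa\le C\varepsilon$. Let $\sigma=(r-s)/4$, and let $(x_0,y_0)\in\Gamma$ with $|x_0|<s$. Rescale at this pair with $L=\sigma I$ and $h=\sigma^2$. The new data are $C\delta$-flat in $B_2$, and $(C_1)$ holds. The map $\ell_0(\hat x)=\hat x+(x_0-y_0)/\sigma$ satisfies $e(\ell_0,1)\le C\kappa$.

Apply Lemma 2.1 successively at the scales $\theta^j$, where the flatness is $C\delta\theta^{j\alpha}$. Since $\gamma>\alpha$, we obtain $(C_{\theta^j})$ and symmetric maps $\ell_j=A_jx+a_j$ with
$$e(\ell_j,\theta^j)+|A_{j+1}-A_j|+\theta^{-j}|a_{j+1}-a_j|\le C\kappa\theta^{j\alpha},\qquad|a_j|\le\theta^j/100 .$$
For small $\varepsilon$, these bounds preserve the hypotheses of the lemma at every step.

The conditions $(C_{\theta^j})$ show that $T(x_0)=\{y_0\}$. The maps $\ell_j$ converge to a linear map. In the original variables we obtain a matrix $A(x_0)$ with $|A(x_0)-I|\le C\kappa$ and
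$$\int_{\{|x-x_0|<\rho\}}|y-Tx_0-A(x_0)(x-x_0)|^2d\pi\le C\kappa^2\rho^{d+2+2\alpha}\qquad(\rho\le\sigma).$$

The case $\rho=\sigma$ gives $|Tx_0-x_0|\le C\kappa$. Next compare the estimates at two points $x_0,x_1$, with $\rho=2|x_0-x_1|\le\sigma$. The set $\Omega_0\cap B_{\rho/2}(x_0)$ contains a ball of radius $\rho/8$, on which both affine approximations are valid. Hence
$$|A(x_0)-A(x_1)|\le C\kappa\rho^\alpha,\qquad|Tx_1-Tx_0-A(x_0)(x_1-x_0)|\le C\kappa\rho^{1+\alpha}.$$
This proves the proposition. ∎

## 3. Proof of Theorem 1

The next lemma is a version of Caffarelli's duality between the sections of a potential and of its conjugate [C]; compare [CLW1, JS]. We give a proof, because we have lower bounds for the marginals only locally.

**Lemma 3.1.** *Let $U,V$ be nonempty open convex sets and let $u$ be a closed proper convex function. Put*
$$\Phi(x,y)=u(x)+u^*(y)-x\cdot y\ge0,\qquad Z=\{\Phi=0\}\cap(\overline U\times\overline V).$$
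*Suppose a measure concentrated on $Z$ has marginals $\mu\le dx$ and $\nu\le\lambda\,dy$, where $\lambda>0$. Let $(x_0,y_0)\in Z$ and $\kappa\in(0,1]$. Suppose $\mu=dx$ on $x_0+\kappa(U-x_0)$ and $\nu=\lambda\,dy$ on $y_0+\kappa(V-y_0)$. Then for all $x\in\overline U$ and $y\in\overline V$,*
$$|(x-x_0)\cdot(y-y_0)|\le C(d,\kappa)\big(\Phi(x,y_0)+\Phi(x_0,y)\big).\tag{3.1}$$

*Proof.* We may assume that $x_0=y_0=0$, and that $u$ and $u^*$ are nonnegative and vanish at $0$. Fix $h>0$ and put
$$S=\overline U\cap\{u\le h\},\qquad S^*=\overline V\cap\{u^*\le h\}.$$
It suffices to show that $|x\cdot y|\le Ch$ on $S\times S^*$. The function $u$ is finite almost everywhere on $\kappa U$, hence bounded on some ball. Shrinking that ball toward $0$ shows that $S$ has interior points. So does $S^*$.

If $(x,y)\in Z$ and $x\in\frac12S$, then $u^*(y)\le x\cdot y\le u(2x)-u(x)\le h$, so $y\in S^*$. Symmetrically, $y\in\frac12S^*$ implies $x\in S$. Comparing masses,
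$$(\kappa/2)^d\lambda|S^*|\le|S|.\tag{3.2}$$

Let $z+E\subset S$ be an ellipsoid, with $E$ centered at $0$, and let $E^\circ$ be the polar of $E$. Suppose $(x,y)\in Z$ and $x\in\frac\kappa2(z+\frac12E)$. Then $y\cdot\xi\le u(x+\xi)\le h$ for all $\xi\in\frac\kappa4E$. Comparing masses again,
$$(\kappa/4)^d|E|\le\lambda\,\big|S^*\cap\tfrac{4h}\kappa E^\circ\big|.\tag{3.3}$$
Since $|E||E^\circ|=|B_1|^2$, this bounds $|E|$. Hence $S$ is bounded, and by symmetry so is $S^*$.

Now take the John ellipsoid, so that $S\subset z+dE$ and hence $S\subset2dE$. Fix $x\in S\setminus\{0\}$. By (3.2) and (3.3), a fraction $c(d,\kappa)>0$ of the volume of $S^*$ lies in the slab $\{y:|x\cdot y|\le8dh/\kappa\}$.

For a convex body $K$ and a nonzero linear function $l$, comparison with the two cones over a largest level section gives
$$|K\cap\{|l|\le s\}|\le\frac{2ds}{\operatorname{osc}_Kl}\,|K| .$$
Thus the oscillation of $y\mapsto x\cdot y$ on $S^*$ is at most $Ch$. Since $0\in S^*$, the claim follows. ∎

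We shall also use the identity
$$\Phi(x,y')+\Phi(x',y)=(x-x')\cdot(y-y')\qquad\text{for }(x,y),(x',y')\in Z.\tag{3.4}$$

*Proof of Theorem 1.* Consider any sequence of problems satisfying (1.1), with $\delta_k\to0$. By (1.1) and mass balance, we may assume $f_{1,k}(0)\to\lambda\in(0,\infty)$. Restrict the plans and their supports to $\overline B_{r_6}\times\overline B_{r_6}$, and pass to the limits $\pi_\infty$ and $\Gamma_\infty$. Put $U=H_0\cap B_{r_6}$ and $V=H_1\cap B_{r_6}$.

By Rockafellar's theorem, $\Gamma_\infty\subset Z$ for some closed convex $u$. The marginals of $\pi_\infty$ are at most $dx$ and $\lambda\,dy$, with equality on $U\cap B_{r_5}$ and $V\cap B_{r_3}$ by (1.1). So (3.1) holds at every base point in $Z\cap(B_{r_5}\times B_{r_3})$.

Every $x\in\overline U\cap B_{r_1}$ has a partner $y$ in $\Gamma_\infty$ with $|y|\le r_2$. Every $y\in\overline V\cap B_{r_3}$ has a partner $x$ with $|x|\le r_4$.

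**Step 1: the limit is a homeomorphism.** Fix $x_0\in\overline U\cap B_{r_1}$ and $q\in U-x_0$. For small $s>0$, choose partners $y_s\in\overline B_{r_2}$ of $x_0+sq$. Along a sequence $s\to0$ they converge to a partner $y_0$ of $x_0$. By (3.4),
$$\Phi(x_0+sq,y_0)\le sq\cdot(y_s-y_0)=o(s).$$
If $(x_0,y)\in Z$, then (3.1) gives $s|q\cdot(y-y_0)|\le o(s)$. Thus $q\cdot y$ is constant on the fiber of $Z$ over $x_0$. Since $q$ ranges over an open set, the fiber is a single point $T_\infty x_0$.

In the same way, the fibers of $Z$ over points $y\in\overline V\cap B_{r_3}$ are single points. As $Z$ is compact, both resulting maps are continuous. In particular $T_\infty$ is continuous and injective on $\overline U\cap B_{r_1}$. There $u$ is strictly convex and $C^1$ up to the boundary, with $\nabla u=T_\infty$. Moreover $|T_\infty(F)|=|F|/\lambda$ for all Borel sets $F\subset \overline U\cap B_{r_1}$.

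**Step 2: obliqueness.** Let $x_0\in\partial H_0\cap B_{r_1}$ and $y_0=T_\infty x_0$. Suppose $y=y_0-sn_0\in\overline{H_1}$ for a small $s>0$, and let $x$ be its partner. By (3.4),
$$\Phi(x_0,y)\le-s\,n_0\cdot(x-x_0)\le0,$$
which contradicts Step 1. Therefore $y_0\in\partial H_1$ and $n_0\cdot n_1>0$. The symmetric argument shows that $T_\infty x_0\in\partial H_1$ only if $x_0\in\partial H_0$.

**Step 3: smoothness.** In the interior, $u$ is a strictly convex Alexandrov solution of $\det D^2u=1/\lambda$, hence smooth.

At a boundary point we use the standard reflection (compare [C, CF]). Move $(x_0,y_0)$ to the origin. Substitute $x=L\hat x$ and $y=L^{-T}\hat y$, where $Le_1=n_1$ and $L(e_1^\perp)=n_0^\perp$. By Step 2, $L$ is invertible and both half-spaces become $\{x_1>0\}$. Then $\partial_1u\ge0$, with equality exactly on $\{x_1=0\}$.

So $u(|x_1|,x')$ is convex and $C^1$ near $0$. Its gradient is injective and multiplies volume by $1/\lambda$. It is thus a strictly convex Alexandrov solution, hence smooth. Consequently $T_\infty$ is smooth on $\overline U\cap B_{r_1}$, with symmetric positive definite derivative.

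**Step 4: uniform bounds.** Let $(x_k,y_k)\in\Gamma_k$ with $|x_k|\le r_0$ converge to $(x_0,T_\infty x_0)$. Rescale at $(x_k,y_k)$ with $L=\sigma\,\nabla T_\infty(x_0)^{-1/2}$ and $h=\sigma^2$.

For small $\sigma$, pairs with $\min(|\hat x|,|\hat y|)<1/2$ lie in $B_{r_6}\times B_{r_6}$ by (1.1). By Step 1, their limits lie on the graph of $T_\infty$ near $x_0$. So Taylor's formula gives $|\hat x-\hat y|\le C\sigma+o(1)$ for these pairs.

For fixed small $\sigma$ and large $k$, Proposition 2.2 therefore applies. It shows that $T_k$ is single-valued in a ball of fixed radius around $x_k$, and it bounds $\|T_k\|_{C^{1,\alpha}}$ and $|(\nabla T_k)^{-1}|$ there.

The sequences were arbitrary. Arguing by contradiction, there are $\delta_*$ and $C$ such that, for $\delta\le\delta_*$, the map $T$ is single-valued on $\overline{\Omega_0}\cap B_{r_0}$ and satisfies there
$$\|T\|_{C^{1,\alpha}}+\|(\nabla T)^{-1}\|_\infty\le C.\tag{3.5}$$

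**Step 5: the linear estimate.** If also $\mathcal E_k\to0$, then $T_\infty=\mathrm{id}$. By Step 2, $H_0=H_1$ in $B_{r_1}$. By Step 1, every pair in $Z$ with $\min(|x|,|y|)<r_1$ then has $x=y$.

Hence, if $\mathcal E^{1/2}+\delta$ is below a fixed threshold, Proposition 2.2 applies with $s=r_0$ and $r=(r_0+r_1)/2$, and gives the estimate. Above that threshold, the estimate follows from (3.5). ∎

## 4. Proof of Theorem 2

Assume (H). Let $x_k\to x_0\in W_0$, and consider rescalings (1.2) centered at $(x_k,Tx_k)$. We call them a **flat blow-up** if:

* all singular values of $L_k$ and $L_k^*$ lie in $[c\rho_k,CR_k]$, where $\rho_k\le R_k$ and $R_k^{1+\alpha}/\rho_k\to0$;
* $|\det L_k^*|/|\det L_k|$ stays between two positive constants.

In every fixed ball, the rescaled data are then $O(R_k^{1+\alpha}/\rho_k)$-flat. For the cost this follows from the formula for $\hat M$. For the domains it follows from $\hat g(\hat x)=g(x_k+L_k\hat x)/|L_k^T\nabla g(x_k)|$, and the same formula with $L_k^*$. The rescaled densities converge to $1_{H_0}$ and $\lambda1_{H_1}$, with $0<\lambda<\infty$.

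Let $X\subset\overline{H_0}$ and $Y\subset\overline{H_1}$ be the projections of $\Gamma_\infty$. Mass may escape to infinity in the limit. The following consequence of continuity controls this.

**(∗)** *Suppose $\hat x_k\to x$ and $|\hat T_k\hat x_k|\to\infty$ along a subsequence. Then, for every $x'\in X$, the set $\Gamma_\infty\cap([x',x]\times\mathbb R^d)$ is unbounded. The same holds with the two variables exchanged.*

To see this, choose $\hat x_k'\to x'$ with $\hat T_k\hat x_k'$ bounded. By flatness, $\hat x_k'$ and $\hat x_k$ can be joined in the closed rescaled domain by paths converging to the segment $[x',x]$. Along these paths, $|\hat T_k|$ takes every sufficiently large fixed value. Now pass to the limit.

**Lemma 4.1.** *If a flat blow-up has $\pi_\infty\ne0$, then $x_k$ is regular for all large $k$ in the convergent subsequence.*

*Proof.* The marginals of $\pi_\infty$ are at most $dx$ and $\lambda\,dy$, so $X$ and $Y$ have positive measure. Let $U$ and $V$ be the interiors of their convex hulls. Then $X$ meets $U$ and $Y$ meets $V$. Choose a closed convex $u$ with $\Gamma_\infty\subset\partial u$. We may take $u=+\infty$ outside $\overline U$.

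The subdifferential $\partial u$ is locally bounded on $U$. By (∗), the maps $\hat T_k$ are locally uniformly bounded on $U$. So the first marginal of $\pi_\infty$ is $1_U\,dx$. Likewise the second is $\lambda1_V\,dy$. Thus (3.1) holds with $\kappa=1$ at every point of $\Gamma_\infty$.

We claim that $\Gamma_\infty$ is bounded over bounded sets of $x$. Suppose instead that $(x^j,y^j)\in\Gamma_\infty$, with $x^j\to\bar x$, $|y^j|\to\infty$ and $y^j/|y^j|\to n$. Then $\overline V+sn\subset\overline V$ for all $s>0$. By monotonicity, $n\cdot x\le n\cdot\bar x$ on $\overline U$. Hence $u^*(y^j+sn)\le u^*(y^j)+s\,n\cdot\bar x$, that is,
$$\Phi(x^j,y^j+sn)\le s\,n\cdot(\bar x-x^j).$$
For $x\in U$, (3.1) now gives
$$s\,|n\cdot(x-x^j)|\le C(d)\big(\Phi(x,y^j)+s\,n\cdot(\bar x-x^j)\big).$$
Divide by $s$, let $s\to\infty$, and then let $j\to\infty$. We get $n\cdot(x-\bar x)=0$ for all $x\in U$, which is absurd.

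By the claim and (∗) with $x'=0$, the maps $\hat T_k$ are uniformly bounded on each bounded set for large $k$. By symmetry, so are their inverses. We can therefore choose successively radii $r_0<\dots<r_6$ for which (1.1) holds for all large $k$. After a fixed dilation, Theorem 1 applies. ∎

*Proof of Theorem 2.* Clearly (1) implies (2) and (3). Lemma 4.1 with $x_k=x_0$, $L_k=r_kI$ and $h_k=r_k^2$ shows that (3) implies (1).

Assume (2). We construct a flat blow-up at $x_0$ with $\pi_\infty\ne0$. Normalize so that $x_0=y_0=0$, $M(0,0)=I$ and $u(0)=v(0)=0$. Then $u,v\ge0$. Let $\rho\to0$ along a sequence for which $R=\omega(\rho)$ satisfies $R^{1+\alpha}=o(\rho)$. Put $h=\rho R$ and $N=25d$.

On $\overline B_{NR}\times\overline B_{NR}$ we have $|b-x\cdot y|\le CR^{2+\alpha}=o(h)$. In $\overline B_{NR}$, the boundary $\partial\Omega_i$ is within $o(\rho)$ of the plane $n_i^\perp$. (If $0$ is an interior point, there is no boundary in this ball, and $n_i$ denotes any unit vector.)

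Let $G=\Gamma\cap(\overline B_{NR}\times\overline B_{NR})$. On the convex hull of its first projection define
$$F(x)=\max\{x\cdot y'-v(y'):(x',y')\in G\},$$
and put $F=+\infty$ elsewhere. Then $F$ and $F^*$ are convex, nonnegative, and vanish at $0$. For $(x,y)\in G$ we have $F(x)\le u(x)+o(h)$ and $F^*(y)\le v(y)$. Hence
$$F(x)+F^*(y)\le x\cdot y+h\quad\text{on }G.$$

By the definition of $R$, it follows that $F\le2h$ on $B_{\rho/4}(\rho n_0/2)$ and $F^*\le2h$ on $B_{\rho/4}(\rho n_1/2)$. By Fenchel's inequality, it also follows that
$$y\cdot\xi\le F(x+\xi)+h,\qquad x\cdot\xi\le F^*(y+\xi)+h\qquad\text{for }(x,y)\in G,\ \xi\in\mathbb R^d.\tag{4.1}$$

Let $S=\{F\le2h\}$, with John ellipsoid $z+E$. Then
$$B_{\rho/(4d)}\subset E\subset\overline B_{NR},\qquad S\subset2dE .$$

*The forward map.* The convex set $K=\{x:B_{\rho/(8d)}(x)\subset S\}$ contains $\rho n_0/2$ and $z+\frac12E$. It lies in $\Omega_0$, because in the boundary case $S\subset\{x\cdot n_0\ge-o(\rho)\}$.

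For $x\in K$, (4.1) shows that $|Tx|\le NR$ implies $|Tx|\le24dR<NR$. Also $|T(\rho n_0/2)|\le R$. Since $T$ is continuous and $K$ is connected, $(x,Tx)\in G$ for all $x\in K$. Using (4.1) again,
$$T(z+\tfrac12E)\subset6hE^\circ.\tag{4.2}$$

*The inverse map.* If $y\in2hS^\circ$, then convexity and $F(0)=0$ give $x\cdot y\le\max(2h,F(x))$ for all $x$. Hence $F^*\le2h$ on $E':=(h/d)E^\circ\subset\overline B_{4R}$. By convexity, $F^*\le2h$ on $\frac\rho4n_1+B_{\rho/8}+\frac12E'$. Consider the convex set
$$K'=\tfrac\rho4n_1+\{y\in\tfrac14E':\ y\cdot n_1\ge0\}\subset\Omega_1\cap B_{2R}.$$
For $y\in K'$, (4.1) shows that $|T^{-1}y|\le NR$ implies $|T^{-1}y|\le24R$. Also $|T^{-1}(\frac\rho4n_1)|\le R$. As before, $(T^{-1}y,y)\in G$ for all $y\in K'$, and (4.1) gives
$$T^{-1}(K')\subset12dE.\tag{4.3}$$

Write $E=L\overline B_1$, so that $hE^\circ=L^*\overline B_1$. The singular values of $L$ and $L^*$ lie in $[\rho/N,NR]$. Mass balance in (4.2) and (4.3) shows that their determinants are comparable. So these rescalings form a flat blow-up. By (4.2), $\pi_\infty(\overline B_{2d}\times\overline B_6)\ge|B_{1/2}|$. Lemma 4.1 gives (1). ∎

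## 5. Proof of Theorem 3

For two pairs in $\Gamma$ we have $b(x,y)+b(x',y')\ge b(x,y')+b(x',y)$. In a product of convex sets on which $|M-I|\le\epsilon$, this gives
$$(x-x')\cdot(y-y')\ge-\epsilon|x-x'||y-y'|.\tag{5.1}$$

**Lemma 5.1.** *Let boundary points $x_k$ converge to $x_0\in O$. Blow up with $L_k=r_kI$ and $h_k=r_k^2$, where $r_k\to0$. Suppose $X$ and $Y$ contain nonempty relatively open subsets of $\partial H_0$ and $\partial H_1$ respectively. Then $x_k$ is regular for all large $k$ in the convergent subsequence.*

*Proof.* Obliqueness says that the normal $n_0$ of $H_0$ does not lie in $\partial H_1$.

Suppose first that $X\subset\partial H_0$ and $Y\subset\partial H_1$. Take $x'$ in the relative interior of $X$. Since $x'+n_0\notin X$, we have $|\hat T_k(x'+n_0)|\to\infty$. By (∗) there are $(x',y^j)\in\Gamma_\infty$ with $|y^j|\to\infty$.

Compare these pairs with fixed pairs over the points $x'\pm s\tau$, where $\tau$ runs through a basis of $\partial H_0$. Monotonicity bounds the component of $y^j$ orthogonal to $n_0$. So $y^j/|y^j|\to\pm n_0$ along a subsequence. Then $n_0\in\partial H_1$, a contradiction.

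Hence the convex hull of $X$ or of $Y$ has interior points. By symmetry, suppose this holds for $X$. Choose $(x^i,y^i)\in\Gamma_\infty$ for $0\le i\le d$, and a closed ball $B$ in the interior of the simplex spanned by the $x^i$.

Let $x\in B$ and $y=\hat T_kx$. By continuity of $T$, the corresponding pair in the original variables tends to $(x_0,Tx_0)$, uniformly in $x$. So (5.1) applies with $\epsilon=o(1)$ to $(x,y)$ and to pairs approximating $(x^i,y^i)$. This gives
$$c|y|\le\max_i\,y\cdot(x^i-x)\le C+o(1)|y| .$$
Thus $\hat T_k$ is uniformly bounded on $B$, and $\pi_\infty\ne0$. Apply Lemma 4.1. ∎

*Proof of (a).* We use Minty's parametrization, as in [MPW]. The decomposition is a local statement. Near a point of $O$, linear changes of variables reduce us to the case $M=I$, $n_0=e_1$ and $n_1=\pm e_1$ at that point.

Let $(\Delta x,\Delta y)$ be the difference of two nearby boundary pairs. Then $|\Delta x_1|\le\epsilon|\Delta x|$ and $|\Delta y_1|\le\epsilon|\Delta y|$ with $\epsilon$ small. Writing primes for the last $d-1$ coordinates, (5.1) gives
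$$|\Delta x'+\Delta y'|^2\ge\tfrac12(|\Delta x|^2+|\Delta y|^2).$$
So $x\mapsto x'+(Tx)'$ is continuous and injective on a boundary patch. Its image in $\mathbb R^{d-1}$ is open, by invariance of domain. Its inverse $\xi$ is Lipschitz, and so is $\eta=T\circ\xi$.

Suppose $\xi$ and $\eta$ both have injective differentials at $z$. Then a blow-up at $\xi(z)$ has $X\supset\partial H_0$ and $Y\supset\partial H_1$. So $\xi(z)$ is regular by Lemma 5.1.

By Rademacher's theorem and the area formula, the set where $\xi$ has no injective differential has $\mathcal H^{d-1}$-null image under $\xi$. The same holds for $\eta$. This gives the decomposition. The stated equivalence follows, since $T^{-1}$ is locally Lipschitz on the image of the regular set. ∎

*Proof of (b).* Let $\gamma_0:[0,l]\to O$ parametrize any short arc by arclength. Write $T\gamma_0(s)=\gamma_1(\tau(s))$, where $\gamma_1$ is an arclength parametrization of $\partial\Omega_1$ and $\tau$ is continuous and strictly increasing, with $\tau(0)=0$.

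We use the universal chord argument. The increments of $\tau$ over the $k$ intervals $[jl/k,(j+1)l/k]$ have mean $\tau(l)/k$. So by continuity there is $s_k$ with
$$\tau(s_k+l/k)-\tau(s_k)=\tau(l)/k .$$
Blow up at $x_k=\gamma_0(s_k)$ with $r_k=l/k$. The arc $\gamma_0([s_k,s_k+r_k])$ and its image converge, after rescaling, to nontrivial segments in $X\cap\partial H_0$ and $Y\cap\partial H_1$. By Lemma 5.1, some $x_k$ is regular. ∎

*Proof of (c).* By (b), it suffices to exclude an arc without oblique points. Parametrize such an arc as above, and write $x(s)=\gamma_0(s)$, $y(s)=Tx(s)$ and $\dot x=(\cos\vartheta,\sin\vartheta)$, with $\vartheta\in C^1$. The tangents of the two arcs are orthogonal, so
$$dy=\pm(-\sin\vartheta,\cos\vartheta)\,d\tau$$
with a fixed sign.

Since $T$ is continuous, $u$ is $C^1$ on $W_0$ with $\nabla u=T$. Put $\Phi=u+v-x\cdot y\ge0$. For $p<q$,
$$\Phi(x(q),y(p))=\int_p^q(y(t)-y(p))\cdot\dot x(t)\,dt=\pm\iint_{p<s<t<q}\sin(\vartheta(t)-\vartheta(s))\,d\tau(s)\,dt,$$
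$$\Phi(x(p),y(q))=\int_p^q(y(q)-y(t))\cdot\dot x(t)\,dt=\pm\iint_{p<t<s<q}\sin(\vartheta(t)-\vartheta(s))\,d\tau(s)\,dt .$$
If $\vartheta$ were strictly monotone on a short interval $[p,q]$, these two quantities would have strictly opposite signs. Hence $\vartheta$ is constant, and $\Phi(x(q),y(p))=0$ for all $p,q$.

So $\Phi(\cdot,y(p))$ attains its minimum over $\overline{\Omega_0}$ at $x(q)$. Its inner normal derivative there gives $(y(q)-y(p))\cdot n_0\ge0$. Exchanging $p$ and $q$ gives equality. But for $p\ne q$, the vector $y(q)-y(p)$ is a nonzero multiple of $n_0$, a contradiction. ∎

## 6. Proof of Theorem 4

We invert the classical partial Legendre transform, which turns planar solutions of $\det D^2u=1$ into harmonic functions. Rakshit and Sen [RS] use this method systematically to construct planar transport maps.

**A general construction.** Let $K\subset(-1,1)$ be compact and nowhere dense. Let $w(t,s)$ be harmonic for $t>0$, of class $C^2$ on $\{t\ge0\}$, and smooth there away from $\{0\}\times K$. Assume that $w_{tt}=-w_{ss}\ge0$, with equality exactly on $\{0\}\times K$.

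Take a smooth even convex function $\chi\ge0$ vanishing exactly on $[-1,1]$. With $z\in\mathbb R^{d-2}$ (absent if $d=2$), define
$$D=\{(t,s,z):(t-1)^2+\chi(s)+\chi(|z|)<1\},\qquad P=(w_t,s,z),\qquad Q=(t,-w_s,z).$$
The set $D\subset\{t>0\}$ is bounded, convex and smooth.

The function $w_t$ is strictly increasing in $t$. The function $-w_s$ is strictly increasing in $s$; for $t=0$ this uses that $K$ is nowhere dense. So $P$ and $Q$ are injective on $\{t\ge0\}$. Both have Jacobian $w_{tt}$. Put $\Omega_0=P(D)$ and $\Omega_1=Q(D)$. Then $T=Q\circ P^{-1}$ is a volume-preserving homeomorphism of the closures.

*Optimality.* Define $u\circ P=tw_t-w+|z|^2/2$ and $v\circ Q=w-sw_s+|z|^2/2$. For $x=P(t',s',z')$ and $y=Q(t,s,z)$,
$$\begin{aligned}u(x)+v(y)-x\cdot y={}&\big[w(t,s')-w(t',s')-w_t(t',s')(t-t')\big]\\&+\big[w(t,s)+w_s(t,s)(s'-s)-w(t,s')\big]+\tfrac12|z-z'|^2 .\end{aligned}$$
This is nonnegative, because $w$ is convex in $t$ and concave in $s$. It vanishes when $y=Tx$. So $T$ is optimal.

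*The boundaries.* Away from $J=\{0\}\times K\times\overline{B^{d-2}}$, the maps $P$ and $Q$ are smooth local diffeomorphisms up to $\partial D$. At the corresponding points the boundaries are smooth and $T$ is regular. Obliqueness holds there because $\nabla T$ is symmetric and positive definite.

Near a point of $J$ we have $D=\{t>\tau(z)\}$, with $\tau=1-\sqrt{1-\chi(|z|)}$. So near the image points,
$$\Omega_0=\{x_1>w_t(\tau(z),x_2)\},\qquad\Omega_1=\{y_1>\tau(z)\}.$$
Thus $\partial\Omega_1$ is smooth, and $\partial\Omega_0$ is as regular as $w_t$. On the image of $J$ we have $n_1=e_1$ and $n_0\cdot e_1>0$, so these points are oblique too.

*The singular set.* For $(0,s,z)\in J$ and $t\downarrow0$,
$$|P(t,s,z)-P(0,s,z)|=o(t),\qquad|Q(t,s,z)-Q(0,s,z)|\ge t .$$
So $T$ is not Lipschitz at any point of $P(J)$, and $\Sigma=P(J)$.

**Part (a).** Choose a smooth $k\ge0$ on $\mathbb R$ which vanishes exactly on $K$ and equals $1$ outside a compact set. Its Poisson integral is smooth on $\{t\ge0\}$ and positive for $t>0$. Write it as $\operatorname{Re}F''(t+is)$, with $F$ holomorphic and smooth up to the boundary. Then $w=\operatorname{Re}F$ gives the required example.

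**Part (b).** Take $K=\{0\}$ and $w=\operatorname{Re}(t+is)^{2+\alpha}$, which is $C^{2,\alpha}$ on $\{t\ge0\}$. Since $\alpha<1$, we have $w_{tt}=-w_{ss}\ge c\,|t+is|^\alpha$ there. Hence
$$|w_t(t,s)-w_t(t',s)|\ge c|t-t'|^{1+\alpha},\qquad|w_s(t,s)-w_s(t,s')|\ge c|s-s'|^{1+\alpha}.$$
As $\nabla w$ is locally Lipschitz, $P$ and $Q$ are Lipschitz on $\overline D$ and have $C^{1/(1+\alpha)}$ inverses. Therefore $T,T^{-1}\in C^{1/(1+\alpha)}$. ∎
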